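\documentclass[letterpaper,11pt]{amsart}

\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label={(\alph*)}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{observation}[thm]{Observation}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mJ}{\mathcal{J}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\termdefine}[1]{\textbf{#1}}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\Ent}{Ent}

\begin{document}

\title[The Hitting Time of Perfect Matchings]{A Short Proof of the Hitting Time Theorem for Perfect Matchings in Regular Bipartite Graphs}
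\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Reveal the edges of a $k$-regular bipartite graph on $2n$ vertices in a uniformly random order. Glebov, Luria and Simkin proved that when $k=\omega(n/\log^{1/3}n)$, the revealed edges typically contain a perfect matching as soon as they cover every vertex. We give a short, elementary proof of their theorem. It is based on K\H{o}nig's theorem, a random sample of vertices, and one count.

The proof works for all $k=\omega(n\log\log n/\log n)$. Replacing one step by an entropy argument extends it to $k=\omega(n/\log n)$, which is best possible up to a factor of about $\log\log n$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Erd\H{o}s and R\'enyi \cite{ER} showed that a random subgraph of $K_{n,n}$ acquires a perfect matching at the same density at which it loses its isolated vertices. For the complete graph of even order, Bollob\'as and Thomason \cite{BT} proved that if the edges arrive in a random order, then asymptotically almost surely\footnote{That is, with probability tending to $1$ as $n\to\infty$. We write a.a.s.\ for short.} a single edge is responsible for both events. Statements of this kind are now known for many host graphs with good expansion. Recent examples, for Hamilton cycles, are \cite{CCIW,Wang}.

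A regular bipartite graph always has a perfect matching, but it may have very sparse cuts. Let $G$ be $k$-regular and bipartite, with $2n$ vertices, and write $G(p)$ for the random subgraph that keeps each edge independently with probability $p$. Goel, Kapralov and Khanna \cite[Theorem 2.1]{GKK} proved that $G(p)$ a.a.s.\ has a perfect matching when $p\ge Cn\log n/k^2$, for a suitable constant $C$. For dense $G$, Glebov, Luria and Simkin \cite{GLS} found the exact moment at which the matching appears.

To state their result, order the edges of $G$ uniformly at random, and let $G_t$ be the spanning subgraph formed by the first $t$ of them. This is the \termdefine{random graph process in $G$}. Let $\tau_I$ be the least $t$ for which $G_t$ has no isolated vertex, and let $\tau_M\ge\tau_I$ be the least $t$ for which $G_t$ has a perfect matching. The main theorem of \cite{GLS} says that a.a.s.\ $\tau_M=\tau_I$ whenever $k=\omega(n/\log^{1/3}n)$. Our purpose is to give a simpler proof. At no extra cost, it covers a wider range of degrees.

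\begin{thm}\label{thm:main}
Suppose that $k=\omega\left(\frac{n\log\log n}{\log n}\right)$. In every $k$-regular bipartite graph $G$ with $2n$ vertices, the random graph process a.a.s.\ satisfies $\tau_M=\tau_I$.
\end{thm}

\begin{cor}\label{cor:threshold}
Let $G$ be as in Theorem \ref{thm:main}, and let $p=(\log n+c_n)/k$. The probability that $G(p)$ has a perfect matching tends to $0$ if $c_n\to-\infty$, and to $1$ if $c_n\to\infty$.
\end{cor}

Some lower bound on $k$ is necessary. By \cite[Proposition 1.3]{GLS}, which analyzes a construction from \cite{GKK}, the conclusion can fail for $k$ of order $n/(\log n\log\log n)$. The gap can be narrowed by changing one step of our proof.

\begin{prop}\label{prop:wider}
Theorem \ref{thm:main} and Corollary \ref{cor:threshold} remain true for all $k=\omega(n/\log n)$.
\end{prop}

The proof of Proposition \ref{prop:wider} is in Appendix \ref{app:entropy}, which is not needed for Theorem \ref{thm:main}.

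We keep the general plan of \cite{GLS}. A union bound disposes of most potential obstructions to a perfect matching. Each of the others is close to one of $n^{o(1)}$ fixed cuts, and each fixed cut is handled with polynomially small failure probability. The standard facts collected in Lemma \ref{lem:typical} also have counterparts there. What we replace are the two long parts of the argument.

First, the fixed cuts are built in \cite[Section 2]{GLS} from the atoms of a lattice-like structure on equivalence classes of cuts. We instead observe that a relevant cut is almost determined by its restriction to a small random set of vertices. This idea comes from algorithms and property testing for dense graphs \cite{AKK,GGR}, and we use it as in Dudley's packing bound \cite{Dudley}. Carlson, Davies, Kolla and Potukuchi \cite[Lemma 5]{CDKP} prove a related approximation lemma by spectral means.

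Second, the obstructions near a fixed cut are divided in \cite[Section 4]{GLS} into four families, according to their distance from the cut and the vertices with many edges across it. Each family needs its own argument, and two of them require the removal of an auxiliary matching. We view an obstruction as a large independent set, and exclude all of them by the same count. The inputs that make this possible are a lower bound on vertex covers (Lemma \ref{lem:cover}) and a first moment estimate (Lemma \ref{lem:exceptional}).

After fixing notation in Section \ref{ssec:notation}, we construct the family of cuts in Section \ref{sec:structural}. Section \ref{sec:random} contains the probabilistic estimates, and Section \ref{sec:proof} contains the count that proves Theorem \ref{thm:main}.

\subsection{Notation}\label{ssec:notation}

From now on $G=(V,E)$ is a $k$-regular bipartite graph with $|V|=2n$, and $n$ is sufficiently large. Logarithms are natural unless a base is shown. We set
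\[
r=\frac{n}{\log n},\qquad d=\frac{\log n}{100},
\]
and assume throughout that $r=o(k)$. The stronger hypothesis of Theorem \ref{thm:main} is used only once, at the start of Section \ref{ssec:proof}.

For $W\subseteq V$, we call $W$ and $W^c=V\setminus W$ the two \termdefine{sides} of $W$. We write $e(W)$ for the number of edges of $G$ inside $W$, and $H[W]$ for the subgraph of a graph $H$ induced by $W$. A set \termdefine{meets} an edge if it contains at least one of its endpoints. The \termdefine{distance} between $W,W'\subseteq V$ is $|W\sd W'|$.

\section{A Structural Lemma}\label{sec:structural}

K\H{o}nig's theorem \cite{Konig} states that in a bipartite graph, a largest matching and a smallest vertex cover have the same size. Hence a spanning subgraph of $G$ with no perfect matching has an independent set of more than $n$ vertices. Regularity lets us read the size of a set from the numbers of edges on its two sides.

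\begin{observation}\label{obs:size}
Every $W\subseteq V$ satisfies $|W|=n+\dfrac{e(W)-e(W^c)}{k}$.
\end{observation}

\begin{proof}
Both $k|W|-2e(W)$ and $k(2n-|W|)-2e(W^c)$ count the edges between $W$ and $W^c$.
\end{proof}

\begin{definition}
For $W\subseteq V$, let $b(W)=e(W)+e(W^c)$. We call $W$ a \termdefine{near-bipartition} if $b(W)\le4rk$. We call $W$ \termdefine{settled} if every vertex of $G$ has at most $3k/5$ neighbors on its own side of $W$.
\end{definition}

The following lemma takes the place of \cite[Lemma 2.4]{GLS}.

\begin{lem}\label{lem:structure}
There is a family $\mJ$ of $2^{O((n/k)\log\log n)}$ settled sets such that every near-bipartition is within distance $60r$ of a member of $\mJ$.
\end{lem}

Call a family of near-bipartitions \termdefine{separated} if any two distinct members are at distance greater than $40r$.

\begin{claim}\label{clm:packing}
A separated family $\mF$ has at most $2^{t+1}$ members, where $t=\lceil2(n/k)\log\log n\rceil$.
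\end{claim}

\begin{proof}
Sample $v_1,\dots,v_t\in V$ uniformly and independently. For $u\in V$, let $\pi(u)$ be the first sampled vertex adjacent to $u$. It is undefined with probability $(1-\frac{k}{2n})^t\le1/\log n$, and otherwise it is a uniformly random neighbor of $u$.

Say that $u$ is an \termdefine{error} for $J\in\mF$ if $\pi(u)$ is undefined or lies on the same side of $J$ as $u$. The expected number of errors for $J$ is at most $2n/\log n+2b(J)/k\le10r$, so with probability at least $1/2$ there are at most $20r$ of them. We may therefore fix a sample for which at least half of the members of $\mF$ have at most $20r$ errors.

If two such members agree on $v_1,\dots,v_t$, then they agree on every $u$ that is an error for neither, since both place $u$ opposite to $\pi(u)$. Their distance is then at most $40r$, so they are equal. Thus $|\mF|/2\le2^t$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:structure}]
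Let $\mJ$ be a maximal separated family of settled near-bipartitions. Claim \ref{clm:packing} bounds its size. Given a near-bipartition, repeatedly pick a vertex with more than $3k/5$ neighbors on its own side and move it to the other side. Each move decreases $b$ by more than $k/5$, so after at most $20r$ moves we reach a settled near-bipartition. By maximality, this set is within distance $40r$ of a member of $\mJ$.
\end{proof}

\section{Properties of Random Subgraphs}\label{sec:random}

Give the edges of $G$ independent uniform labels in $[0,1]$, and generate the random graph process by adding the edges in increasing order of their labels. The edges with label at most $p$ form a copy of $G(p)$, which is one of the graphs in the process. Let $H_1\subseteq H_2$ be the graphs obtained in this way from
\[
p_1=\frac{0.9\log n}{k},\qquad p_2=\frac{2\log n}{k}.
\]
Call a vertex \termdefine{low} if its degree in $H_1$ is less than $d$. Markov's inequality, applied to $e^{-3\Bin(m,p_1)}$, gives
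\begin{equation}\label{eq:tail}
\Prob[\Bin(m,p_1)<d]\le e^{3d}\left(1-(1-e^{-3})p_1\right)^m\le n^{0.03-0.85m/k}.
\end{equation}
This is at most $n^{-0.8}$ if $m\ge k-4$, and at most $n^{-0.3}$ if $m\ge2k/5-1$.

\begin{lem}\label{lem:typical}
A.a.s.\ all of the following hold.
\begin{enumerate}
\item\label{itm:sandwich} $H_1\subseteq G_{\tau_I}\subseteq H_2$.
\item\label{itm:independent} Every independent set $I$ of $H_1$ has $e(I)\le2rk$.
\item\label{itm:sparse} Every set of $s\le60r$ vertices spans at most $sd/10$ edges of $H_1$.
\item\label{itm:far} No two distinct low vertices are joined in $H_2$ by a path of length at most $4$.
\end{enumerate}
\end{lem}

\begin{proof}
\ref{itm:sandwich} The $n$ vertices in one part of $G$ are isolated in $G(p)$ independently of each other. Together with a union bound, this gives
\begin{equation}\label{eq:isolated}
1-2n(1-p)^k\le\Prob[G(p)\text{ has no isolated vertex}]\le\exp\left(-n(1-p)^k\right).
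\end{equation}
So a.a.s.\ $H_1$ has an isolated vertex and $H_2$ has none.

\ref{itm:independent} The failure probability is at most $4^n(1-p_1)^{2rk}\le4^ne^{-1.8n}=o(1)$.

\ref{itm:sparse} Let $j=\lceil sd/10\rceil$. Since $r=o(k)$, a given set of $s\le 60r$ vertices spans at least $j$ edges of $H_1$ with probability at most
\[
\binom{\binom s2}{j}p_1^j\le\left(\frac{5esp_1}{d}\right)^j=\left(O\left(\frac rk\right)\right)^j\le n^{-2s}.
\]
The failure probability is thus at most $\sum_{s\ge1}(2n)^sn^{-2s}=o(1)$.

\ref{itm:far} The graph $G$ has at most $2nk^\ell$ paths of length $\ell\le4$. Each end of such a path has at least $k-4$ edges to vertices off the path. These two edge sets are disjoint from each other and from the path. By \eqref{eq:tail}, the failure probability is at most $\sum_{\ell=1}^42n(kp_2)^\ell n^{-1.6}=o(1)$.
\end{proof}

The next two lemmas concern one fixed settled set. In the first, we shrink a union bound by merging vertices into blocks. A similar device, called vertex sparsification, appears in work on stochastic matching \cite{AKL}.

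\begin{lem}\label{lem:cover}
Let $J$ be settled, and put $f=e(J)/k$. With probability $1-O(n^{-0.06})$, every vertex cover of $H_1[J]$ has more than $3f/2-1$ vertices.
\end{lem}

\begin{proof}
We may assume that $f\ge2/3$, as otherwise the bound is negative. Weight each vertex of $J$ by its degree in $G[J]$, which is at most $3k/5$. Partition $J$ into as few blocks as possible, each of total weight at most $3k/5$. No two blocks can be merged, so at most one has weight $3k/10$ or less. The weights sum to $2fk$, so there are at most $1+20f/3\le9f$ blocks.

A vertex cover of size at most $3f/2$ lies in a union of at most $3f/2$ blocks. Such a union meets at most $0.9fk$ of the $fk$ edges of $G[J]$. It therefore covers $H_1[J]$ with probability at most $(1-p_1)^{0.1fk}\le n^{-0.09f}$. There are at most $2^{9f}$ unions of blocks, and $(2^9n^{-0.09})^f\le(2^9n^{-0.09})^{2/3}=64n^{-0.06}$.
\end{proof}

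For a settled set $J$, define
\begin{align*}
L&=\{v\in J^c: v\text{ has fewer than $d$ $H_1$-neighbors in }J\},\\
Z&=L\cup\{v\in J: v\text{ has an $H_2$-neighbor in }L\}.
\end{align*}

\begin{lem}\label{lem:exceptional}
Let $J$ be settled. With probability $1-O(n^{-0.2})$, for both $W\in\{J,J^c\}$, the set $Z$ meets at most $e(W)/(4k)$ edges of $H_2[W]$.
\end{lem}

\begin{proof}
In $G$, each $u\in J^c$ has at least $2k/5$ neighbors in $J$. By \eqref{eq:tail}, $\Prob[u\in L]\le n^{-0.3}$, and this remains true if we condition on the label of any one edge. For $v\in J$, a union bound over the neighbors of $v$ now gives $\Prob[v\in Z]\le kp_2n^{-0.3}$. So every vertex of $G$ lies in $Z$ with probability at most $2n^{-0.3}\log n$.

The set $Z$ is determined by the labels of the edges between $J$ and $J^c$, and so it is independent of $H_2[W]$. The expected number of edges of $H_2[W]$ that it meets is therefore at most
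\[
e(W)\cdot p_2\cdot4n^{-0.3}\log n=\frac{e(W)}{4k}\cdot32n^{-0.3}\log^2n.
\]
If $e(W)=0$ there is nothing to prove. Otherwise, apply Markov's inequality.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Outline}

An independent set $I$ of size greater than $n$ arises from some $J\in\mJ$ by deleting a small set $A$ and adding a small set $B$. The set $A$ has two tasks: it must cover the random edges inside $J$, and it must contain the neighbors of $B$ in $J$. Apart from a few vertices that we account for separately, the first task forces $|A|$ to be at least about $\frac54(|J|-n)$, and the second forces it to be at least $5|B|$. A weighted average of these bounds shows that $A$ cancels both the surplus of $J$ and the gain from $B$.

\subsection{The proof}\label{ssec:proof}

Let $\mJ$ be the family from Lemma \ref{lem:structure}. It depends only on $G$, and the hypothesis on $k$ gives $|\mJ|=n^{o(1)}$. Hence a.a.s.\ the conclusions of Lemma \ref{lem:typical} hold, and those of Lemmas \ref{lem:cover} and \ref{lem:exceptional} hold for every $J\in\mJ$. We show that they force $H=G_{\tau_I}$ to have a perfect matching. Recall that $H_1\subseteq H\subseteq H_2$ and that $H$ has no isolated vertex.

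Suppose that $H$ has no perfect matching. By K\H{o}nig's theorem it has an independent set $I$ with $|I|\ge n+1$. Observation \ref{obs:size} and Lemma \ref{lem:typical}\ref{itm:independent} give $e(I^c)<e(I)\le2rk$, so $I$ is a near-bipartition. Choose $J\in\mJ$ with $|I\sd J|\le60r$, let $L$ and $Z$ be the associated sets, and put
\[
A=J\setminus I,\qquad B=I\setminus J,\qquad f=e(J)/k,\qquad g=e(J^c)/k.
\]
As $I$ is independent in $H$, the set $A$ is a vertex cover of $H[J]$, and it contains every $H$-neighbor of $B$ that lies in $J$. Split $B$ into three parts:
\[
B_0=\{v\in B\cap L: v\text{ has an $H$-neighbor in }J^c\},\quad B_1=(B\cap L)\setminus B_0,\quad B_2=B\setminus L.
\]

Each vertex of $B_0$ lies in $Z$ and on an edge of $H_2[J^c]$. By Lemma \ref{lem:exceptional}, $Z$ meets at most $g/4$ such edges, so
\begin{equation}\label{eq:B0}
|B_0|\le g/2\le g.
\end{equation}

The vertices of $B_1$ belong to $L$ and have all their $H$-neighbors in $J$, so they are low. Choose one $H$-neighbor for each of them, and let $A_1\subseteq A\cap Z$ be the set of chosen vertices. By Lemma \ref{lem:typical}\ref{itm:far} the choices are distinct, so
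\begin{equation}\label{eq:B1}
|A_1|=|B_1|.
\end{equation}

Let $A_2=A\setminus A_1$. Each vertex of $B_2$ has at least $d$ $H_1$-neighbors in $A$. At most one of these is in $A_1$, since two would give a path of length $4$ in $H$ between distinct low vertices. Lemma \ref{lem:typical}\ref{itm:sparse}, applied to $A_2\cup B_2$, now yields $(d-1)|B_2|\le\frac d{10}(|A_2|+|B_2|)$. As $d$ is large,
\begin{equation}\label{eq:B2}
|A_2|\ge5|B_2|.
\end{equation}

Finally, $A_1\subseteq Z$ meets at most $f/4$ edges of $H_1[J]$, by Lemma \ref{lem:exceptional}, and $A_2$ meets all the others. So $H_1[J]$ has a vertex cover of size at most $|A_2|+f/4$, and Lemma \ref{lem:cover} gives
\begin{equation}\label{eq:A2}
|A_2|>\tfrac54f-1.
\end{equation}

Adding one fifth of \eqref{eq:B2} to four fifths of \eqref{eq:A2}, we get $|A_2|>|B_2|+f-\frac45$. By Observation \ref{obs:size}, $|J|=n+f-g$. Using also \eqref{eq:B0} and \eqref{eq:B1}, we conclude that
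\begin{align*}
|I|&=|J|+|B|-|A|\\
&=n+\bigl(|B_0|-g\bigr)+\bigl(|B_1|-|A_1|\bigr)+\bigl(|B_2|+f-|A_2|\bigr)<n+\tfrac45.
\end{align*}
This contradicts $|I|\ge n+1$, and proves Theorem \ref{thm:main}.\qed

\begin{proof}[Proof of Corollary \ref{cor:threshold}]
In the coupling of Section \ref{sec:random}, $G(p)$ is a graph of the process. So a.a.s.\ it has a perfect matching if and only if it has no isolated vertex. Now apply \eqref{eq:isolated}, noting that $n(1-p)^k$ tends to $\infty$ if $c_n\to-\infty$ and to $0$ if $c_n\to\infty$.
\end{proof}

\appendix

\section{Proof of Proposition \ref{prop:wider}}\label{app:entropy}

Beyond $r=o(k)$, we used the hypothesis on $k$ only to ensure that the separated family $\mJ$ has $n^{o(1)}$ members. It therefore suffices to sharpen Claim \ref{clm:packing} as follows. The proof conditions on one vertex at a time, in the manner of correlation rounding \cite{BRS,RT}.

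\begin{claim}
A separated family $\mF$ has $2^{O(n/k)}$ members.
\end{claim}

\begin{proof}
Write $\Ent$ for Shannon entropy in bits, and $h$ for the binary entropy function. The ratio $h(2q/5)/h(q)$ is continuous and less than $1$ on $(0,1/2]$, and it tends to $2/5$ as $q\to0$. So it is bounded on this interval by an absolute constant $\theta<1$.

Let $\bJ$ be a uniformly random member of $\mF\neq\emptyset$, and let $X_u$ be the indicator of $u\in\bJ$. We prove by induction on $|\mF|$ that
\begin{equation}\label{eq:entropy}
(1-\theta)k\Ent(\bJ)\le\sum_{u\in V}\Ent(X_u).
\end{equation}
This implies the claim, because $\Ent(\bJ)=\log_2|\mF|$ and the right side is at most $2n$. The case $|\mF|=1$ is trivial, so let $|\mF|\ge2$.

Let $M$ be the set of vertices that lie in more than half of the members of $\mF$, and put $q_v=\Prob[v\in\bJ\sd M]$. Then $q_v\le1/2$ and $\Ent(X_v)=h(q_v)$. Distinct $J,J'\in\mF$ satisfy $|J\sd M|+|J'\sd M|>40r$, and averaging over all such pairs gives $\sum_vq_v>20r$. Next, let $s_v$ be the average of $\Prob[X_u=X_v]$ over the neighbors $u$ of $v$. Then $\sum_vs_v=2\E[b(\bJ)]/k\le8r$. We can therefore fix a vertex $v$ with $s_v<2q_v/5$.

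Given $X_u$, the value of $X_v$ is determined by whether $X_u=X_v$, so $\Ent(X_v\mid X_u)\le h(\Prob[X_u=X_v])$. Since $h$ is concave, and increasing on $[0,1/2]$,
\[
\sum_{u:\,uv\in E}\Ent(X_v\mid X_u)\le k\,h(s_v)\le\theta k\Ent(X_v).
\]
Mutual information is symmetric and nonnegative, so
\[
(1-\theta)k\Ent(X_v)\le\sum_{u:\,uv\in E}\bigl(\Ent(X_v)-\Ent(X_v\mid X_u)\bigr)\le\sum_{u\in V}\bigl(\Ent(X_u)-\Ent(X_u\mid X_v)\bigr).
\]
As $q_v>0$, the value of $X_v$ splits $\mF$ into two smaller nonempty separated families. Applying the induction hypothesis to each and averaging, we obtain
\[
(1-\theta)k\Ent(\bJ\mid X_v)\le\sum_{u\in V}\Ent(X_u\mid X_v).
\]
Since $\Ent(\bJ)=\Ent(X_v)+\Ent(\bJ\mid X_v)$, the last two displays add up to \eqref{eq:entropy}.
\end{proof}

\end{document}
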